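\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{\bf\Large A short proof of the end-vertex degree theorem for hamiltonicity of claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v{C}ada, Li, Ning and Zhang determined the connected graphs $H$ for
which a 2-connected claw-free graph on $n$ vertices must be
hamiltonian once all end-vertices of its induced copies of $H$ have
degree at least $n/3+1$. Their proof treats the path $P_6$, the net $N$
and the wounded $W$ separately. We give a short proof that handles the
three graphs together. It shows that every non-hamiltonian 2-connected
claw-free graph has an induced net whose end-vertices have degree sum
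at most $n+2$, each of them being also an end-vertex of an induced
$P_6$ and of an induced $W$.

\medskip
\noindent{\bf Keywords:} claw-free graph; hamiltonian graph;
end-vertex; net; closure
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and undefined terms are as in
\cite{BM}. The degree of a vertex $v$ in a graph $G$ is written
$d_G(v)$, and an \emph{end-vertex} is a vertex of degree 1. A graph is
\emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$.
The \emph{claw} is $K_{1,3}$, and $P_i$ is the path on $i$ vertices.
Attaching disjoint paths of lengths $p,q,r$ to the three vertices of a
triangle $C_3$ gives the graph $Z_p$ when $q=r=0$, the \emph{bull} $B$
when $(p,q,r)=(1,1,0)$, the \emph{net} $N$ when $(p,q,r)=(1,1,1)$, and
the \emph{wounded} $W$ when $(p,q,r)=(2,1,0)$.

Two classical results on claw-free graphs form the background. One
concerns degrees and the other forbidden subgraphs.

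\begin{theorem}[Matthews and Sumner \cite{MS}]\label{ThMS}
Every 2-connected claw-free graph of order $n$ and minimum degree at
least $(n-2)/3$ is hamiltonian.
\end{theorem}

\begin{theorem}[Bedrossian \cite{Be}]\label{ThBe}
Let $H\neq P_3$ be a connected graph of order at least 3. All
2-connected claw-free $H$-free graphs are hamiltonian if and only if
$H\in\{P_4,P_5,P_6,C_3,Z_1,Z_2,B,N,W\}$.
\end{theorem}

The two kinds of condition can be combined. Following \cite{CLNZ}, a
graph $G$ of order $n$ \emph{satisfies $\varPhi(H,k)$} if
$d_G(v)\geq(n+k)/3$ whenever $v$ is an end-vertex of an induced copy of
$H$. Broersma \cite{Broersma} conjectured that $\varPhi(N,-2)$ can
replace the degree condition in Theorem~\ref{ThMS}, and Fujisawa and
Yamashita \cite{FY} proved that $\varPhi(Z_1,-2)$ can. For $k=3$ the
admissible graphs $H$ are all known.

\begin{theorem}[\v{C}ada, Li, Ning and Zhang \cite{CLNZ}]\label{ThMain}
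Let $H$ be a connected graph of order at least 3. All 2-connected
claw-free graphs satisfying $\varPhi(H,3)$ are hamiltonian if and only
if $H\in\{P_3,P_4,P_5,P_6,Z_1,B,N,W\}$.
\end{theorem}

Chiba and Fujisawa \cite{CF,CFs} later proved Broersma's conjecture by
a long case analysis. This gives the best constant for $N$, but does
not cover $P_6$ or $W$.

Our purpose is a simpler proof of Theorem~\ref{ThMain}; we do not
pursue the constant $-2$. We derive the theorem from the following
stronger statement.

\begin{theorem}\label{ThNet}
Let $G$ be a non-hamiltonian 2-connected claw-free graph of order $n$.
Then $G$ has an induced net with end-vertices $u_1,u_2,u_3$ such that
\begin{enumerate}
\item[(1)] each $u_i$ is an end-vertex of an induced $P_6$ and of an
induced $W$; and
\item[(2)] $d_G(u_1)+d_G(u_2)+d_G(u_3)\leq n+2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThMain} from Theorem \ref{ThNet}]
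If $G$ is 2-connected, claw-free and not hamiltonian, then some $u_i$
has degree less than $(n+3)/3$. It is an end-vertex of induced copies
of $P_6$, $N$ and $W$, and hence also of $P_3,P_4,P_5,Z_1$ and $B$. So
$G$ violates $\varPhi(H,3)$ for all eight listed graphs.

For the converse we follow \cite{CLNZ}. Since $H$-free graphs satisfy
$\varPhi(H,3)$, Theorem~\ref{ThBe} leaves only $C_3$ and $Z_2$ to be
excluded. Join two disjoint copies of $K_6$ by three disjoint paths of
length 2. The resulting graph has order 15 and is 2-connected and
claw-free. A Hamilton cycle would use all three paths, and so would
pass between the two cliques an odd number of times; thus there is
none. The end-vertex of any induced $Z_2$ is an end of one of the three
paths, and has degree $6=(15+3)/3$. Hence $\varPhi(Z_2,3)$ holds, and
$\varPhi(C_3,3)$ holds vacuously.
\end{proof}

Like \cite{CLNZ} and \cite{CF}, we start from Ryj\'a\v{c}ek's closure
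and a theorem of Brousek. As in \cite{CF}, we view the closure as a
line graph, find a theta subgraph in its preimage, and pass from a net
of the closure to a net of $G$. The main new step is to take this net
at the branch vertex of the theta that has the \emph{smaller} degree.
One count then bounds the degree sum of its end-vertices, wherever they
lie, and the same three vertices serve for $P_6$ and $W$. This replaces
the three cases of \cite{CLNZ} and the three inductions on distance
layers in them. The stability of $N$-free graphs under the closure
\cite{BRF}, which is used there, is not needed either.

\section{Some preliminaries}

Let $G$ be a claw-free graph. A vertex is \emph{eligible} if its
neighborhood induces a connected non-complete graph, and the
\emph{completion} at such a vertex adds all missing edges between its
neighbors. Performing completions until no eligible vertex remains
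yields the \emph{closure} $\cl(G)$.

\begin{theorem}[Ryj\'a\v{c}ek \cite{Ry}]\label{ThRy}
The closure of a claw-free graph $G$ is well defined, and is the line
graph $L(X)$ of a triangle-free graph $X$. It is hamiltonian if and
only if $G$ is.
\end{theorem}

We identify $V(G)$ with $E(X)$, so that adjacent vertices of $G$ are
edges of $X$ with a common end. An edge $xy$ of $X$ is \emph{pendant
at $x$} if $d_X(y)=1$.

A \emph{theta} consists of two vertices $\alpha,\beta$ and three
internally disjoint $(\alpha,\beta)$-paths $P^1,P^2,P^3$ of length at
least 2, together with, for each $P^i$ of length exactly 2, one further
edge joining its middle vertex to a new vertex of its own. We write
$\varTheta^i$ for $P^i$ together with this further edge, if there is
one. The line graphs of thetas are the graphs formed from two disjoint
triangles $a_1a_2a_3$ and $b_1b_2b_3$ by joining each pair $a_i,b_i$
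either by a path of length at least 2 or by a triangle.

\begin{theorem}[Brousek \cite{Br}]\label{ThBr}
Every non-hamiltonian 2-connected claw-free graph has an induced
subgraph isomorphic to the line graph of a theta.
\end{theorem}

By Whitney's theorem \cite{Wh}, a connected graph other than $C_3$ and
$K_{1,3}$ is determined up to isomorphism by its line graph. So if
$L(X)$ is non-hamiltonian and 2-connected, then $X$ contains a theta as
a subgraph.

We need three elementary lemmas. The first is \cite[Lemma 3(4)]{CLNZ}
expressed in terms of $X$, and we include a proof.

\begin{lemma}\label{LePath}
Let $G$ be claw-free and $\cl(G)=L(X)$ with $X$ triangle-free. If two
edges $e,f$ of $X$ have a common end $x$, then $G$ has an induced
$(e,f)$-path whose internal vertices are edges of $X$ pendant at $x$.
\end{lemma}

\begin{proof}
Call a vertex \emph{simplicial} if its neighborhood is a clique. The
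completion at $v$ makes $v$ simplicial. It also keeps any simplicial
vertex $w$ simplicial, since either $w$ gains no neighbor or its closed
neighborhood becomes that of $v$. So every vertex at which a completion
is performed is simplicial in $L(X)$. As $X$ is triangle-free, such a
vertex is a pendant edge of $X$.

Start with the edge $ef$ of $\cl(G)$ and undo the completions in
reverse order, replacing an edge $gh$ created by the completion at $v$
with the path $gvh$. This gives an $(e,f)$-walk in $G$ whose internal
vertices are pendant edges of $X$. A shortest such walk is an induced
path. A pendant edge meets other edges at only one of its ends, so all
vertices of this path share an end in $X$, which must be $x$.
\end{proof}

The second lemma is a form of the counting in \cite[Claim 1]{CLNZ} and
\cite[Section 3]{CF}, stated for six arbitrary vertices instead of the
ends of a matching.

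\begin{lemma}\label{LeSix}
Let $X$ be a triangle-free graph with $n$ edges such that $L(X)$ is not
hamiltonian. If $S\subseteq V(X)$ and $|S|\leq 6$, then
$\sum_{x\in S}d_X(x)\leq n+8$.
\end{lemma}

\begin{proof}
The sum equals the number of edges meeting $S$ plus the number of edges
of $X[S]$. By Mantel's theorem, $X[S]$ has at most 9 edges, with
equality only for $K_{3,3}$. So if the lemma fails, then
$X[S]\cong K_{3,3}$ and every edge of $X$ meets $S$. The edges of a
6-cycle of $X[S]$ form a cycle in $L(X)$. Inserting every other edge of
$X$ between the two cycle edges at one of its ends gives a Hamilton
cycle of $L(X)$, a contradiction.
\end{proof}

The third lemma is a standard fact about claw-free graphs.

\begin{lemma}\label{LeNet}
Let $z_1,z_2,z_3$ be three end-vertices of a connected claw-free graph.
Then the graph has an induced subgraph consisting of a triangle
$t_1t_2t_3$ and three disjoint paths $Q_1,Q_2,Q_3$, where $Q_i$ joins
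$t_i$ to $z_i\neq t_i$.
\end{lemma}

\begin{proof}
Let $Q$ be a shortest $(z_1,z_2)$-path. A vertex outside $Q$ can be
adjacent only to internal vertices of $Q$, and if it is adjacent to
one, then by claw-freeness it is adjacent to two consecutive ones. In
particular $z_3$, which is not on $Q$, has no neighbor on $Q$. Let
$Q_3$ be a shortest path from $z_3$ to a vertex $t_3$ with a neighbor
on $Q$. Then $Q_3$ avoids $Q$, and $t_3\neq z_3$. Two nonadjacent
neighbors of $t_3$ on $Q$ would form a claw with $t_3$ and its neighbor
on $Q_3$. Hence $t_3$ has exactly two neighbors $t_1,t_2$ on $Q$, and
they are consecutive. Let $Q_1,Q_2$ be the two paths obtained from $Q$
by deleting the edge $t_1t_2$.
\end{proof}

\section{Proof of Theorem \ref{ThNet}}

Write $\cl(G)=L(X)$ with $X$ triangle-free. Then $X$ has $n$ edges, and
$L(X)$ is 2-connected and not hamiltonian. So $X$ contains a theta. We
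use the notation of Section 2 for it, and name its branch vertices so
that
\begin{equation}\label{EqChoice}
d_X(\alpha)\leq d_X(\beta).
\end{equation}
Let $a_i$ and $b_i$ be the edges of $P^i$ at $\alpha$ and at $\beta$,
respectively. Define five subsets of $E(X)=V(G)$, called \emph{parts}:
\begin{align*}
E_\alpha&=\{a_1,a_2,a_3\}\cup\{\text{edges pendant at }\alpha\},\\
E_\beta&=\{b_1,b_2,b_3\}\cup\{\text{edges pendant at }\beta\},\\
E_i&=E(\varTheta^i)\cup\{\text{edges pendant at internal vertices of }P^i\}
\qquad(i=1,2,3).
\end{align*}
The parts are disjoint except that $E_\alpha\cap E_i=\{a_i\}$ and
$E_\beta\cap E_i=\{b_i\}$. Two edges in their union can meet only at
$\alpha$, at $\beta$, or at an internal vertex of some $P^i$, and they
then both lie in $E_\alpha$, $E_\beta$ or $E_i$, respectively.
Therefore
\begin{equation}\label{EqParts}
\text{two vertices of the union that are adjacent in $G$ lie in a common part.}
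\end{equation}

By Lemma~\ref{LePath}, every part induces a connected subgraph of $G$.
Moreover, $a_i$ meets an edge of $\varTheta^i$ other than $b_i$, so the
same lemma gives it a neighbor $a'_i\in E_i\setminus\{a_i,b_i\}$ in
$G$. Likewise, $b_i$ has a neighbor $b'_i\in E_i\setminus\{a_i,b_i\}$.

The graph $G[E_\alpha\cup\{a'_1,a'_2,a'_3\}]$ is connected, and by
\eqref{EqParts} the only neighbor of $a'_i$ in it is $a_i$. Apply
Lemma~\ref{LeNet} to this graph with $z_i=a'_i$. We obtain a triangle
$t_1t_2t_3$ and paths $Q_i=t_i\cdots a_ia'_i$, where possibly
$t_i=a_i$. Let $u_i$ be the neighbor of $t_i$ on $Q_i$. The six
vertices $t_i,u_i$ induce a net with end-vertices $u_1,u_2,u_3$. The
following two claims show that this net is as required.

\begin{claim}
Each $u_i$ is an end-vertex of an induced $P_6$ and of an induced $W$
in $G$.
\end{claim}

\begin{proof}
By symmetry let $i=1$. Form a path $P$ as follows. Begin with
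$u_1t_1t_2$ and follow $Q_2$ to $a_2$. Continue to $b_2$ along a
shortest path of $G[E_2]$, then to $b_3$ along a path given by
Lemma~\ref{LePath}, and finish with $b'_3$. The vertices of $P$ in any
one part form a subpath that is induced in $G$, so $P$ is induced by
\eqref{EqParts}. It contains the six vertices
$u_1,t_1,t_2,b_2,b_3,b'_3$, so it begins with an induced $P_6$.

Let $u_1,t_1,t_2,y,z$ be the first five vertices of $P$. If
$y\neq b_2$, then $y,z\in V(Q_2)\cup E_2$, and by Lemma~\ref{LeNet} and
\eqref{EqParts} the neighbors of $t_3$ among the five vertices are
exactly $t_1$ and $t_2$. If $y=b_2$, then $t_2=a_2$ and $u_2=a'_2$. In
this case $u_2y\in E(G)$, as otherwise $\{t_2,t_1,u_2,y\}$ induces a
claw, and by \eqref{EqParts} the neighbors of $u_2$ among the five
vertices are exactly $t_2$ and $y$. So the five vertices, together with
$t_3$ or $u_2$ respectively, induce a $W$ with end-vertices $u_1$ and
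$z$.
\end{proof}

\begin{claim}
$d_G(u_1)+d_G(u_2)+d_G(u_3)\leq n+2$.
\end{claim}

\begin{proof}
As an edge of $X$, each $u_i$ is $a_i$, or $a'_i$, or pendant at
$\alpha$. So none of $u_1,u_2,u_3$ contains $\beta$, and two of them
can meet only at $\alpha$. Suppose that exactly $k$ of them contain
$\alpha$, and put $m=\min\{k,2\}$. Let $S_0$ be the set of their $6-k$
ends other than $\alpha$.

We count the pairs $(u_i,w)$ with $u_iw\in E(G)$ according to the
common end of $u_i$ and $w$ in $X$. A vertex $x\in S_0$ accounts for at
most $d_X(x)-1$ pairs. Now consider $\alpha$. Since $\{u_1,u_2,u_3\}$
is independent in $G$, there are at most $d_X(\alpha)-k$ choices for
$w$. Since $G$ is claw-free, each $w$ is adjacent to at most $m$ of the
$k$ vertices $u_i$ that contain $\alpha$. Hence
\[
\sum_{i=1}^3d_G(u_i)
\leq\sum_{x\in S_0}\bigl(d_X(x)-1\bigr)+m\bigl(d_X(\alpha)-k\bigr)
\leq\sum_{x\in S_0}d_X(x)+m\,d_X(\alpha)-6,
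\]
where we used $mk\geq k$. Let $S$ be obtained from $S_0$ by adding $m$
of the two vertices $\alpha,\beta$. Then $|S|=6-k+m\leq 6$, and
\eqref{EqChoice} and Lemma~\ref{LeSix} give
\[
\sum_{i=1}^3d_G(u_i)\leq\sum_{x\in S}d_X(x)-6\leq n+2.\qedhere
\]
\end{proof}

This proves Theorem~\ref{ThNet}, and with it Theorem~\ref{ThMain}.
\hfill$\Box$

\end{document}
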